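\documentclass[letterpaper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\s}{\mathbf{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf An elementary inapproximability proof \\ for optimizing positional scoring rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the problem {\sf OptPSR}, each agent ranks $d$ alternatives, and the task is to find the positional scoring rule whose outcome agrees best with a given set of pairwise relations. Caragiannis, Chatzigeorgiou, Krimpas, and Voudouris proved that {\sf OptPSR} is NP-hard to approximate within any constant above $23/24$. Their proof rests on H{\aa}stad's theorem for linear equations modulo $2$ and, through it, on the PCP theorem. We show that neither is needed. A short reduction from the exact independent set problem, with a single gadget, yields the stronger bound $15/16$, even for unit weights. Separately, we observe that if PCP-based results are allowed, a few lines give an almost tight bound.
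\end{abstract}

\section{Introduction}
Positional scoring rules are a standard tool for merging individual rankings into a collective one. They remain applicable when every agent sees only a few of the alternatives, as happens in peer grading and crowdsourcing. The designer of such a system has to decide how many points each position is worth. Caragiannis et al.~\cite{CCKV19} proposed to let the data decide: given a profile and some pairwise relations that are known to be correct, choose the scores that recover relations of the largest total weight. They called this problem {\sf OptPSR}.

Their main complexity result \cite[Theorem~7 in the arXiv version]{CCKV19} is that approximating {\sf OptPSR} within $23/24+\eta$ is NP-hard for every constant $\eta\in(0,1/24]$. The proof uses twelve types of weighted constraints and a rounding argument in order to transfer a gap from MAX-3LIN-2. The gap itself comes from a theorem of H{\aa}stad~\cite{H01}, whose proof needs the PCP theorem~\cite{ALMSS98}, parallel repetition, and the Fourier analysis of long codes. However, a constraint of {\sf OptPSR} may involve all the scores at once, so the locality that these tools provide seems unnecessary. This suggests the following question:
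\begin{quote}
Can the inapproximability of {\sf OptPSR} be derived directly from ordinary NP-completeness?
\end{quote}

\subsection{Our contribution}
We answer this question affirmatively. Theorem~\ref{thm:main} gives an inapproximability bound of $15/16$, which implies the bound of~\cite{CCKV19}. The reduction is deterministic, uses unit weights only, and lists all the votes of the profile explicitly. The only complexity result it uses is that deciding whether a graph has an independent set of a given size is NP-complete~\cite{K72}.

The idea is as follows. An independent set with indicator vector $x$ is encoded by the matrix $X=xx^\top$. Eight linear inequalities check the identity $r^\top Xr'=(r\cdot x)(r'\cdot x)$ for one pair of test vectors $r,r'$. If the graph has no independent set of the required size, then $X$ differs from $xx^\top$ in some entry, and one wrong entry is enough to spoil half of the checks.

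As a supplement, Theorem~\ref{thm:tight} records what can be obtained by starting, as~\cite{CCKV19} does, from a PCP-based result. One inequality per vertex of a graph then rules out the ratio $1/d^{1-\eta}$. This almost matches the $1/d$-approximation algorithm \texttt{BestApproval} of~\cite{CCKV19}, and answers negatively their question of whether a constant ratio is achievable (unless $\text{P}=\text{NP}$). The proof of Theorem~\ref{thm:main} does not use this supplement.

\subsection{Related work}
{\sf OptPSR} is a variant of the maximum feasible subsystem problem, whose approximability was studied by Amaldi and Kann~\cite{AK95}. They showed that several constrained variants are as hard to approximate as maximum independent set. The encoding in Theorem~\ref{thm:tight} is the type of encoding they used, and we claim only its application to scoring rules. Feldman et al.~\cite{FGKP06} and Guruswami and Raghavendra~\cite{GR06} proved an inapproximability bound of $1/2$ for the related problem of maximizing agreement with a halfspace. Like them, we express an approximate equation by two inequalities. In contrast to our main proof, these results build on the PCP theorem.

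Gaps have been created without PCPs before; an early example is the work of H{\aa}stad, Phillips, and Safra~\cite{HPS93} on quadratic equations. Closest to our approach is the paper of Bhattiprolu, Guruswami, Lee, and Ren~\cite{BGLR25} on sparse vectors in codes and subspaces. The plan of linearizing a quadratic system and enforcing rank one through the tensor square of a code appears there. Over the reals, their reduction is randomized and relies on Littlewood--Offord theory. We do not use their results. Having inequalities and non-negative variables at our disposal, we can check products directly with a small gadget.

The remaining ingredients are classical. Testing a matrix identity on random vectors is due to Freivalds~\cite{F79}, and the test for $X=xx^\top$ is used over $\mathbb{F}_2$ by Arora et al.~\cite{ALMSS98}. Our test vectors combine limited independence from polynomials~\cite{J74}, the fourth moment method~\cite{B97}, and amplification by random linear combinations in the spirit of Naor and Naor~\cite{NN93}. The change of variables in Section~\ref{sec:problem} and the use of placeholder alternatives are from~\cite{CCKV19}. We prove what we need from all of these.

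\subsection{Roadmap}
Section~\ref{sec:problem} defines {\sf OptPSR} and restates it in terms of linear inequalities. The main proof is in Section~\ref{sec:hard}, and the supplementary bound is in Section~\ref{sec:tight}. Section~\ref{sec:open} lists two open problems.

\section{Problem statement}\label{sec:problem}
A {\em profile} is a list of votes, each of which ranks exactly $d\geq 2$ alternatives from a common set. A {\em scoring vector} is a vector $\s=(s_1,\dots,s_d)$ with $s_1\geq\dots\geq s_d\geq 0$. An alternative collects $s_j$ points from every vote that has it in position $j$. A {\em constraint} is an ordered pair $(b,c)$ of alternatives, and $\s$ {\em satisfies} it if $b$ collects strictly more points than $c$. An instance of {\sf OptPSR} consists of a profile and a set of constraints with non-negative weights. The objective is to find a scoring vector of maximum {\em gain}, the total weight of the constraints it satisfies. An algorithm approximates {\sf OptPSR} within $\rho\leq 1$ if its gain is always at least $\rho$ times the maximum.

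It is convenient to work with the differences $a_j=s_j-s_{j+1}$ for $j\in[d]$, where $s_{d+1}=0$. The map $\s\mapsto a$ is a bijection between the scoring vectors and $\R^d_{\geq 0}$.

\begin{example}
Let $d=3$. Take one vote $b\succ f\succ g$, three votes $f\succ c\succ g$, and two votes $f\succ g\succ b$. The constraint $(b,c)$ requires $s_1-3s_2+2s_3>0$, that is, $a_1-2a_2>0$. \hfill$\qed$
\end{example}

Every strict homogeneous inequality with integer coefficients can be realized in this way.

\begin{lemma}\label{lem:profile}
Given a list of inequalities of the form $\gamma\cdot a>0$ with $\gamma\in\mathbb{Z}^d$, we can construct an instance of {\sf OptPSR} with unit weights in which the gain of every scoring vector is the number of inequalities satisfied by its differences. The time needed is polynomial in $d$, the length of the list, and the largest absolute value of a coefficient.
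\end{lemma}

\begin{proof}
Setting $\gamma_0=0$ and $\delta_j=\gamma_j-\gamma_{j-1}$, we have $\gamma\cdot a=\sum_{j}\delta_js_j$. For each inequality, introduce two new alternatives $b,c$ and the constraint $(b,c)$. For each $j\in[d]$, add $|\delta_j|$ votes whose position $j$ holds $b$ if $\delta_j>0$ and $c$ if $\delta_j<0$. The other positions hold $d-1$ placeholders that belong to no constraint. The points of $b$ minus the points of $c$ equal $\gamma\cdot a$.
\end{proof}

\section{Hardness of approximation}\label{sec:hard}
We first construct the test vectors. Lists may contain repetitions, which are counted separately.

\begin{lemma}\label{lem:tests}
Given $n\geq 2$, we can compute in time polynomial in $n$ a list $R$ of vectors in $\{-384,\dots,384\}^n$ such that, for every $z\in\R^n$, at least three quarters of the vectors $r\in R$ satisfy $|r\cdot z|\geq\|z\|_2$.
\end{lemma}

\begin{proof}
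Take a field $\mathbb{F}$ whose size is a power of $2$ between $n$ and $2n$, distinct elements $\omega_1,\dots,\omega_n\in\mathbb{F}$, and a map $\chi:\mathbb{F}\to\{-1,1\}$ that takes both values equally often. For a uniformly random polynomial $f$ of degree at most $3$ over $\mathbb{F}$, let $\sigma=(\chi(f(\omega_i)))_{i\in[n]}$. By interpolation, any four or fewer coordinates of $\sigma$ are independent uniform signs. Now let
$$r=\lambda_1\sigma^{(1)}+\dots+\lambda_{12}\sigma^{(12)},$$
where the $\sigma^{(j)}$ are copies of $\sigma$, the $\lambda_j$ are uniform in $\{4,8,\dots,32\}$, and all choices are independent. The list $R$ has one entry for each of the $(8|\mathbb{F}|^4)^{12}$ outcomes.

We may assume that $\|z\|_2=1$. The variable $Z=\sigma\cdot z$ has $\E[Z^2]=1$ and $\E[Z^4]=3-2\sum_i z_i^4\leq 3$. By the Cauchy--Schwarz inequality,
$$1=\E[Z^2]\leq \tfrac14+\sqrt{3\Pr[|Z|\geq 1/2]},$$
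so $\Pr[|Z|\geq 1/2]\geq 3/16$. Hence, except with probability $(13/16)^{12}<1/8$, some $j$ has $|\sigma^{(j)}\cdot z|\geq 1/2$. In that case, fix all choices except $\lambda_j$. The eight possible values of $r\cdot z$ are at distance at least $2$ from each other, so at most one of them lies in $(-1,1)$. Altogether, $\Pr[|r\cdot z|<1]\leq 1/8+1/8$.
\end{proof}

We can now prove the main result. Since $15/16<23/24$, it contains the theorem of~\cite{CCKV19}.

\begin{theorem}\label{thm:main}
For every constant $\eta\in(0,1/16]$, approximating {\sf OptPSR} within $15/16+\eta$ is NP-hard, even when all weights are equal to $1$.
\end{theorem}

\begin{proof}
We reduce from the problem of deciding whether a graph $G$ on the vertex set $[n]$, with $n\geq 2$, has an independent set of a given size $k\in[n]$.

\paragraph{Description of the reduction}
Let $X$ be the $n\times n$ matrix whose entry $X_{ij}$ is $0$ if $i$ and $j$ are adjacent, and is a non-negative variable otherwise. We use the abbreviations
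$$x=(X_{11},\dots,X_{nn})\qquad\text{and}\qquad t=(x_1+\dots+x_n)/k.$$
Let $L=384n$ and $\epsilon=1/(32nL^3)$, and consider the multiplication table
$$P=\{(u,v,uv): u,v\in\{-L,\dots,L\}\}.$$
We create one {\em block} of inequalities for each of the $m=|R|^2$ ordered pairs $(r,r')$ from the list of Lemma~\ref{lem:tests}. Its purpose is to check that
$$\pi=(r\cdot x,\ r'\cdot x,\ r^\top Xr')$$
is close to a point of $P$. The block has its own non-negative variables $y_p$ for $p\in P$, and consists of the inequalities
\begin{align}
y_p-\sum_{q\in P\setminus\{p\}}y_q&>(1-\epsilon)t &&\text{for each } p\in P,\label{eq:select}\\
\sum_{q\in P}y_q&<(1+\epsilon)t,\label{eq:total}\\
-\epsilon t<\pi_h-\sum_{q\in P}y_qq_h&<\epsilon t &&\text{for } h=1,2,3.\label{eq:match}
\end{align}
There are polynomially many variables and inequalities. All inequalities are strict, linear, and homogeneous, and after multiplication by $k/\epsilon$ their coefficients are polynomially bounded integers. Lemma~\ref{lem:profile}, with $d$ equal to the number of variables, turns them into an instance of {\sf OptPSR} in polynomial time.

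\paragraph{Proof of correctness}
Inequality (\ref{eq:select}) for $p$ forces $y_p>y_q$ for all $q\neq p$, so it holds for at most one $p$. There are seven other inequalities in a block. Hence, at most eight inequalities of a block hold simultaneously, and we say that the block {\em passes} if eight do. We will show that the maximum gain is $8m$ if $G$ has an independent set of size $k$, and at most $15m/2$ otherwise. Any approximation ratio above $15/16$ distinguishes between these cases.

Suppose first that $G$ has an independent set of size $k$. Let $x$ be its indicator vector and $X=xx^\top$. This matrix vanishes on the edges and has diagonal $x$, so $t=1$. In every block, $\pi$ belongs to $P$. Setting $y_\pi=1$ and $y_q=0$ for $q\neq\pi$ makes the block pass, and the gain is $8m$.

Now suppose that $G$ has no such set, and fix any non-negative values for the variables. It suffices to show that at least half of the blocks do not pass. If $t=0$, then (\ref{eq:total}) is violated in every block. So, by scaling, we may assume that $t=1$. Let $D=X-xx^\top$.

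\smallskip
{\em Some entry of $D$ has absolute value at least $\frac{1}{4n}$.} Assume otherwise, and let $S=\{i:x_i\geq 1/2\}$. This set is independent, since adjacent $i,j\in S$ would have $|D_{ij}|=x_ix_j\geq 1/4$. On the diagonal we have $x_i|1-x_i|<\frac{1}{4n}$, which gives $x_i<1+\frac{1}{2n}$ for $i\in S$ and $x_i<\frac{1}{2n}$ for $i\notin S$. Therefore $k=\sum_ix_i<|S|+1/2$, so $|S|\geq k$, a contradiction.

\smallskip
{\em At least half of the blocks have $|r^\top Dr'|\geq\frac{1}{4n}$.} Applying Lemma~\ref{lem:tests} to the row of $D$ that contains the above entry, we get $\|Dr'\|_2\geq\frac{1}{4n}$ for at least three quarters of the vectors $r'$. For each of them, apply the lemma again with $z=Dr'$. This accounts for a fraction of at least $9/16$ of the pairs.

\smallskip
{\em Every block that passes has $|r^\top Dr'|<\frac{1}{4n}$.} Let $p=(u,v,uv)$ be the point for which (\ref{eq:select}) holds. Together, (\ref{eq:select}) and (\ref{eq:total}) say that
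$$|y_p-1|+\sum_{q\neq p}y_q<\epsilon.$$
All points of $P$ have coordinates of absolute value at most $L^2$, so $\|\sum_qy_qq-p\|_\infty<\epsilon L^2$. By (\ref{eq:match}), we can write $\pi=p+e$ with $\|e\|_\infty<2\epsilon L^2<1$. Hence,
$$|r^\top Dr'|=|\pi_3-\pi_1\pi_2|=|e_3-ue_2-ve_1-e_1e_2|\leq 4L\|e\|_\infty<8\epsilon L^3=\frac{1}{4n}.$$

By the last two claims, at least half of the blocks do not pass, and the gain is at most $15m/2$.
\end{proof}

\section{An almost tight bound}\label{sec:tight}
In this section only, we use a PCP-based result. Zuckerman~\cite{Z07}, derandomizing a reduction of H{\aa}stad~\cite{H99}, proved that for every constant $\eta\in(0,1)$ it is NP-hard to approximate the maximum clique (equivalently, the maximum independent set) of an $n$-vertex graph within $1/n^{1-\eta}$.

\begin{theorem}\label{thm:tight}
For every constant $\eta\in(0,1)$, approximating {\sf OptPSR} within $1/d^{1-\eta}$ is NP-hard, even when all weights are equal to $1$.
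\end{theorem}

\begin{proof}
Given a graph on the vertex set $[d]$, apply Lemma~\ref{lem:profile} to the inequalities
$$a_i>\sum_{j\text{ adjacent to }i}a_j\qquad\text{for } i\in[d].$$
The indicator vector of an independent set satisfies the inequalities of all its vertices. Conversely, the vertices whose inequalities are satisfied by any $a\in\R^d_{\geq0}$ form an independent set, since two adjacent ones would give $a_i>a_j>a_i$. So the maximum gain is the independence number, and a $\rho$-approximate scoring vector yields a $\rho$-approximate independent set.
\end{proof}

\section{Conclusions and open problems}\label{sec:open}
We have derived the inapproximability of {\sf OptPSR} from plain NP-completeness, using one gadget and a fourth moment estimate. Two questions remain. First, the instances of Theorem~\ref{thm:main} have polynomial size of high degree, because we chose the test vectors for the brevity of their analysis. How small can an elementary reduction be? Second, can the bound of Theorem~\ref{thm:tight}, or at least hardness within every constant, also be proved without the PCP theorem?

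\begin{thebibliography}{99}

\bibitem{AK95}
E.~Amaldi and V.~Kann.
The complexity and approximability of finding maximum feasible subsystems of linear relations.
{\em Theoretical Computer Science}, 147:181--210, 1995.

\bibitem{ALMSS98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems.
{\em Journal of the ACM}, 45(3):501--555, 1998.

\bibitem{B97}
B.~Berger.
The fourth moment method.
{\em SIAM Journal on Computing}, 26(4):1188--1207, 1997.

\bibitem{BGLR25}
V.~Bhattiprolu, V.~Guruswami, E.~Lee, and X.~Ren.
Inapproximability of finding sparse vectors in codes, subspaces, and lattices.
arXiv:2410.02636.

\bibitem{CCKV19}
I.~Caragiannis, X.~Chatzigeorgiou, G.~A. Krimpas, and A.~A. Voudouris.
Optimizing positional scoring rules for rank aggregation.
{\em Artificial Intelligence}, 267:58--77, 2019. arXiv:1609.07460.

\bibitem{FGKP06}
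V.~Feldman, P.~Gopalan, S.~Khot, and A.~K. Ponnuswami.
New results for learning noisy parities and halfspaces.
In {\em Proceedings of FOCS}, 2006. ECCC TR06-059.

\bibitem{F79}
R.~Freivalds.
Fast probabilistic algorithms.
In {\em Proceedings of MFCS}, pages 57--69, 1979.

\bibitem{GR06}
V.~Guruswami and P.~Raghavendra.
Hardness of learning halfspaces with noise.
In {\em Proceedings of FOCS}, 2006. ECCC TR06-061.

\bibitem{H99}
J.~H{\aa}stad.
Clique is hard to approximate within $n^{1-\epsilon}$.
{\em Acta Mathematica}, 182:105--142, 1999.

\bibitem{H01}
J.~H{\aa}stad.
Some optimal inapproximability results.
{\em Journal of the ACM}, 48(4):798--859, 2001.

\bibitem{HPS93}
J.~H{\aa}stad, S.~Phillips, and S.~Safra.
A well-characterized approximation problem.
{\em Information Processing Letters}, 47(6):301--305, 1993.

\bibitem{J74}
A.~Joffe.
On a set of almost deterministic $k$-independent random variables.
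{\em Annals of Probability}, 2(1):161--162, 1974.

\bibitem{K72}
R.~M. Karp.
Reducibility among combinatorial problems.
In {\em Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{NN93}
J.~Naor and M.~Naor.
Small-bias probability spaces: Efficient constructions and applications.
{\em SIAM Journal on Computing}, 22(4):838--856, 1993.

\bibitem{Z07}
D.~Zuckerman.
Linear degree extractors and the inapproximability of max clique and chromatic number.
{\em Theory of Computing}, 3:103--128, 2007.

\end{thebibliography}

\end{document}
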